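\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb}
\usepackage[margin=2.5truecm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\rm (\theenumi)}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Rh}{\widehat{\mathbb{R}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Generators of monotone convolution hemigroups]{Generators of monotone convolution hemigroups via sums and compositions}
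\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L53, 60G51, 30C99}
\keywords{Loewner chain, convolution hemigroup, monotone convolution, boolean convolution, product integral}

\begin{abstract}
Hasebe, Hotta and Murayama showed that an integral equation of Loewner type puts the monotone convolution hemigroups on the real line in homeomorphic correspondence with time-dependent L\'evy--Khintchine generators. We give a short proof, with no assumption on moments or on regularity in time beyond continuity. The generator is obtained by adding the increments of the hemigroup, and the hemigroup by composing the increments of the generator. A single estimate comparing sums with compositions gives existence, uniqueness and continuity in both directions. No differential equation or change of time is used.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is a pair of theorems due to Hasebe, Hotta and Murayama~\cite{HHM}. The first is a L\'evy--Khintchine representation for monotone convolution hemigroups. The second says that the resulting bijection with classical convolution hemigroups is a homeomorphism. We prove both, in their full generality, from elementary properties of Pick functions.

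Section~\ref{sec:background} recalls the earlier proof. Sections~\ref{sec:defs}--\ref{sec:results} contain the definitions, the idea of the new proof with its antecedents, and the statements.

\subsection{Background}\label{sec:background}

Monotone convolution semigroups are described by an autonomous differential equation on the upper half-plane $\C^+$; this is due to Muraki~\cite{Mur00} and Belinschi~\cite{Bel05}. Without homogeneity in time one is led to Loewner chains, as in the work of Bauer~\cite{Bau04}, Schlei{\ss}inger~\cite{Sch17}, and Franz, Hasebe and Schlei{\ss}inger~\cite{FHS20}. Loewner's differential equation requires absolute continuity in time. Hasebe and Hotta~\cite{HH22} removed this requirement on the unit circle by passing to an integral equation, and \cite{HHM} did so on the real line.

The proof in \cite{HHM}, the only earlier one known to us, is a reduction to the differential equation. The family is conjugated by translations and reparametrized. Its absolute continuity then follows from results of \cite{GHP25,CDMG14}, so that the theory of \cite{BCDM12,FHS20} applies. Uniqueness of the generator is obtained by disintegration and differentiation of measures. The homeomorphism needs further arguments: tightness estimates, Picard iteration, the Lagrange inversion formula, and a functional limit theorem for classical additive processes. None of these steps is needed below.

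\subsection{Hemigroups, Loewner chains and generators}\label{sec:defs}

Let $I$ be $[0,T_0]$ with $0<T_0<\infty$, or $[0,T_0)$ with $0<T_0\le\infty$, and put $I^2_\le=\{(s,t)\in I^2:s\le t\}$. Sets of holomorphic maps carry the topology of locally uniform convergence. Let
\[
\cP=\Big\{f\colon\C^+\to\C^+\text{ holomorphic}:\ \lim_{y\to+\infty}\frac{f(iy)}{iy}=1\Big\}.
\]
A \emph{reverse evolution family in $\cP$} ($\cP$-REF) is a continuous map $I^2_\le\ni(s,t)\mapsto f_{s,t}\in\cP$ with $f_{s,s}=\id$ and $f_{s,t}\circ f_{t,u}=f_{s,u}$. A \emph{decreasing Loewner chain in $\cP$} ($\cP$-DLC) is a continuous map $I\ni t\mapsto f_t\in\cP$ such that $f_0=\id$, each $f_t$ is univalent, and $f_t(\C^+)$ is non-increasing in $t$. The two notions correspond through $f_t=f_{0,t}$; this is reproved in Proposition~\ref{prop:DLC}.

For a probability measure $\mu$ on $\R$ put $F_\mu(z)=1/\int(z-x)^{-1}\mu(dx)$. We recall the following fact \cite[Proposition~5.2]{BV93}, \cite[Theorem~2.5]{Maa92}.
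\begin{itemize}
\item[(A)] The map $\mu\mapsto F_\mu$ is a homeomorphism from the probability measures on $\R$, with the weak topology, onto $\cP$.
\end{itemize}
Monotone convolution is given by $F_{\mu\rhd\nu}=F_\mu\circ F_\nu$. A \emph{convolution hemigroup} (CH) is a weakly continuous family $(\mu_{s,t})_{s\le t}$ of probability measures such that $\mu_{s,s}=\delta_0$ and $\mu_{s,u}$ is the convolution of $\mu_{s,t}$ with $\mu_{t,u}$. By (A), $\rhd$-CHs $(\fm_{s,t})$ correspond to $\cP$-REFs through $f_{s,t}=F_{\fm_{s,t}}$.

A \emph{generator} is a family $(\gamma_t,\eta_t)_{t\in I}$ of real numbers and finite Borel measures on $\R$ such that $\gamma_0=0$, $\eta_0=0$, $t\mapsto\gamma_t$ is continuous, and $t\mapsto\eta_t(B)$ is continuous and non-decreasing for each Borel set $B$. Then $(x,t)\mapsto\eta_t((-\infty,x])$ is a two-dimensional distribution function. So it is equivalent to give, in place of $(\eta_t)$, a Borel measure $\cH$ on $\R\times I$ with
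\[
\cH(\R\times[0,t])<\infty,\qquad \cH(\R\times\{t\})=0\qquad(t\in I),
\]
the relation being $\eta_t=\cH(\,\cdot\times[0,t])$.

For $\gamma\in\R$ and a finite measure $\eta$ on $\R$, let $\fc[\gamma,\eta]$ be the law with characteristic function
\[
\xi\mapsto\exp\left(i\gamma\xi+\int_\R\Big(e^{i\xi x}-1-\frac{i\xi x}{1+x^2}\Big)\frac{1+x^2}{x^2}\,\eta(dx)\right).
\]
The classical CH, or $\ast$-CH, with generator $(\gamma_t,\eta_t)$ is $\fc_{s,t}=\fc[\gamma_t-\gamma_s,\eta_t-\eta_s]$. We also recall Gnedenko's theorem \cite[\S19, Theorem~1]{GK54}.
\begin{itemize}
\item[(B)] $\fc[\gamma^n,\eta^n]\to\fc[\gamma,\eta]$ weakly if and only if $\gamma^n\to\gamma$ and $\eta^n\to\eta$ weakly.
\end{itemize}
Facts (A) and (B) serve only to restate our conclusions in terms of distributions.

\subsection{Core idea}\label{sec:idea}

Write $k(x,z)=(1+xz)/(x-z)$ and $g\uplus h=g+h-\id$. On reciprocal Cauchy transforms, $\uplus$ is boolean convolution~\cite{SW97}. A generator is faithfully encoded by the maps
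\begin{equation}\label{eq:b}
b_{s,t}(z)=z+\gamma_s-\gamma_t+\int k(x,z)\,(\eta_t-\eta_s)(dx),
\end{equation}
which satisfy $b_{s,t}\uplus b_{t,u}=b_{s,u}$. Thus generators and REFs are objects of the same type, formed with two different operations. We pass from one to the other by exchanging the operations:
\begin{equation}\label{eq:products}
f_{s,t}=\lim\, b_{t_0,t_1}\circ\dots\circ b_{t_{N-1},t_N},\qquad
b_{s,t}=\lim\, f_{t_0,t_1}\uplus\dots\uplus f_{t_{N-1},t_N},
\end{equation}
as the mesh of the partition $s=t_0\le\dots\le t_N=t$ tends to zero. Both limits exist because the two operations agree to first order. They are locally uniform in the data, and hence depend continuously on the data.

This scheme is that of product integration. For matrix-valued interval functions of bounded variation, the analogue of \eqref{eq:products} is classical; see Gill and Johansen~\cite{GJ90}. The argument by refinement of partitions is also the one behind the sewing lemma \cite{Gub04,FLP06} and its non-linear versions~\cite{BL19}. For identical factors, Anshelevich and Williams~\cite{AW14} compared monotone and boolean convolution powers by the Chernoff product formula. Recently Soong and Hasebe~\cite{SH26} compared $F^{\circ N}-\id$ with $N(F-\id)$ by telescoping and the Schwarz--Pick lemma.

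What we add is Lemma~\ref{lem:key}, which makes the scheme work for arbitrary continuous families. The drift $\gamma_t$ may have unbounded variation. However, the error made in exchanging the operations is bounded by a modulus of continuity times the mass of the Nevanlinna measure, and these masses are summable by positivity.

\subsection{Overview of main results}\label{sec:results}

Apart from the formulas \eqref{eq:products}, the following statements are those of \cite[Theorems~1.12 and~1.14]{HHM}.

\begin{theorem}\label{th:main1}
Every $\cP$-REF $(f_{s,t})$ satisfies
\begin{equation}\label{eq:LIE}
f_{s,t}(z)=z+\gamma_s-\gamma_t+\int_{\R\times[s,t]}\frac{1+xf_{r,t}(z)}{x-f_{r,t}(z)}\,\cH(dx\,dr),\qquad s\le t,\ z\in\C^+,
\end{equation}
for exactly one generator $((\gamma_t),\cH)$. For every generator, exactly one $\cP$-REF satisfies \eqref{eq:LIE}. The two determine each other by \eqref{eq:b} and \eqref{eq:products}.
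\end{theorem}

A generator therefore determines a $\ast$-CH $(\fc_{s,t})$, a $\cP$-REF $(f_{s,t})$, a $\cP$-DLC $(f_t)$ and a $\rhd$-CH $(\fm_{s,t})$. For measures depending on a parameter $\tau$, we say that $\mu^n_\tau\to\mu_\tau$ \emph{weakly, locally uniformly} if $\int\phi\,d\mu^n_\tau\to\int\phi\,d\mu_\tau$ locally uniformly in $\tau$ for each bounded continuous $\phi$ on $\R$.

\begin{theorem}\label{th:main2}
Let $(\gamma_t,\eta_t)$ and $(\gamma^n_t,\eta^n_t)$, $n\ge1$, be generators, and mark the objects determined by the latter with a superscript $n$. As $n\to\infty$, these conditions are equivalent:
\begin{enumerate}
\item\label{c1} $\fc^n_{0,t}\to\fc_{0,t}$ weakly, locally uniformly on $I$;
\item\label{c2} $\fc^n_{s,t}\to\fc_{s,t}$ weakly, locally uniformly on $I^2_\le$;
\item\label{c3} $\fm^n_{0,t}\to\fm_{0,t}$ weakly, locally uniformly on $I$;
\item\label{c4} $\fm^n_{s,t}\to\fm_{s,t}$ weakly, locally uniformly on $I^2_\le$;
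\item\label{c5} $f^n_t(z)\to f_t(z)$ locally uniformly on $\C^+\times I$;
\item\label{c6} $f^n_{s,t}(z)\to f_{s,t}(z)$ locally uniformly on $\C^+\times I^2_\le$;
\item\label{c7} $\gamma^n_t\to\gamma_t$ locally uniformly, and $\eta^n_t\to\eta_t$ weakly, locally uniformly on $I$;
\item\label{c8} $\gamma^n_t\to\gamma_t$ locally uniformly, and $\eta^n_t\to\eta_t$ weakly for each $t\in I$.
\end{enumerate}
\end{theorem}

\subsection{Outline of the subsequent sections}

Section~\ref{sec:Pick} records standard facts on Pick functions. Section~\ref{sec:sums} proves that \eqref{eq:products} defines a homeomorphism. Section~\ref{sec:main} identifies this homeomorphism with \eqref{eq:LIE} and deduces the two theorems. It ends with the continuity of mean and variance, which in \cite{HHM} has a separate proof.

\section{Pick functions}\label{sec:Pick}

We often use the following elementary criterion. If $u$ is a continuous function on a locally compact metric space, then
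\begin{equation}\label{eq:seq}
u_n\to u\text{ locally uniformly}\iff u_n(\tau_n)\to u(\tau)\text{ whenever }\tau_n\to\tau.
\end{equation}

\subsection{Nevanlinna formula}

Let $\Rh=\R\cup\{\infty\}$ be the one-point compactification of $\R$. The kernel $k$ extends continuously to $\Rh\times\C^+$ by $k(\infty,z)=z$. It satisfies $k(x,i)=i$ and
\begin{equation}\label{eq:kernel}
\Im k(x,z)=\frac{(1+x^2)\Im z}{|x-z|^2},\qquad k(x,z)-k(x,w)=\frac{1+x^2}{(x-z)(x-w)}\,(z-w),
\end{equation}
where expressions in $x$ are extended to $x=\infty$ by continuity.

A \emph{Pick function} is a holomorphic map $p\colon\C^+\to\C^+\cup\R$. By Nevanlinna's theorem \cite[\S5.3]{RR94}, the formula
\begin{equation}\label{eq:Nev}
p(z)=-a+\int_{\Rh}k(x,z)\,\sigma(dx)
\end{equation}
is a bijection between Pick functions and pairs of a real number $a$ and a finite Borel measure $\sigma$ on $\Rh$. The usual linear term appears here as an atom at $\infty$. We have
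\begin{equation}\label{eq:axis}
p(i)=-a+i\sigma(\Rh),\qquad
\frac{\Im p(iy)}{y}=\int_{\Rh}\frac{1+x^2}{x^2+y^2}\,\sigma(dx),\qquad
\lim_{y\to+\infty}\frac{p(iy)}{iy}=\sigma(\{\infty\}).
\end{equation}
The bijection is a homeomorphism for weak convergence on $\Rh$. Indeed, convergence of $(a_n,\sigma_n)$ gives that of $p_n$ because $k$ is continuous. Conversely, if $p_n\to p$, then the pairs $(a_n,\sigma_n)$ are relatively compact by the first identity in \eqref{eq:axis}, and every limit point represents $p$.

It is convenient to work in the class
\[
\cQ=\{\id+p: p\text{ is a Pick function}\}=\{g\text{ holomorphic on }\C^+:\Im g(z)\ge\Im z\}.
\]
It is closed under limits. Both $\circ$ and $\uplus$ are continuous associative operations on $\cQ$ with unit $\id$. For $g=\id+p\in\cQ$, let $a(g)$ and $\sigma_g$ be the data of $p$ in \eqref{eq:Nev}, and put $m(g)=\sigma_g(\Rh)$. These three quantities are additive under $\uplus$. By \eqref{eq:axis}, $|a(g)|$ and $m(g)$ are at most $|g(i)-i|$, and
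\[
\cP=\{g\in\cQ:\sigma_g(\{\infty\})=0\}.
\]

\begin{lemma}\label{lem:basic}
For each compact $K\subset\C^+$ there is a constant $C_K$ such that, for all $g=\id+p\in\cQ$ and $z,w\in K$,
\begin{align}
|p(z)+a(g)|&\le C_K\,m(g),\qquad |p(z)|\le C_K|p(i)|,\label{eq:size}\\
|p(z)-p(w)|&\le C_K\,m(g)\,|z-w|,\label{eq:lip}\\
m(g)&\le C_K\Im p(z).\label{eq:harnack}
\end{align}
\end{lemma}

\begin{proof}
On the compact set $\Rh\times K\times K$, the kernel $k$ and the two fractions in \eqref{eq:kernel} are continuous, and $\Im k$ is positive. Integrate the resulting bounds against $\sigma_g$.
\end{proof}

\subsection{Hyperbolic distance}

Let $d$ be the distance on $\C^+$ with line element $|dz|/\Im z$. Its closed balls are compact, and
\begin{equation}\label{eq:hyp}
d(z,w)\le\frac{|z-w|}{\min\{\Im z,\Im w\}}.
\end{equation}
For compact $K\subset\C^+$ put $\|g-h\|_K=\sup_K|g-h|$ and $d_K(g,h)=\sup_{z\in K}d(g(z),h(z))$. The pseudometrics $d_K$ define the topology of $\cQ$, and $\cQ$ is complete with respect to them.

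By the Schwarz--Pick lemma, holomorphic self-maps of $\C^+$ do not increase $d$. Induction on $N$ with the triangle inequality therefore gives
\begin{equation}\label{eq:SP}
d\big(h_1\circ\dots\circ h_N(z),w_0\big)\le d(z,w_N)+\sum_{j=1}^Nd\big(h_j(w_j),w_{j-1}\big)
\end{equation}
for all $h_1,\dots,h_N\in\cQ$ and $z,w_0,\dots,w_N\in\C^+$.

\section{Sums and compositions}\label{sec:sums}

In this section $I=[0,T]$ is compact.

\begin{definition}
Let $\star\in\{\circ,\uplus\}$. A \emph{$\star$-family} is a continuous map $g\colon I^2_\le\to\cQ$ with $g_{s,s}=\id$ and $g_{s,t}\star g_{t,u}=g_{s,u}$. Its modulus of continuity is
\[
\omega_g(\delta)=\sup\{|g_{s,t}(i)-i|:0\le t-s\le\delta\}.
\]
Families are given the topology of locally uniform convergence on $\C^+\times I^2_\le$.
\end{definition}

By uniform continuity, $\omega_g(\delta)\to0$ as $\delta\to0$. Given a partition $s=t_0\le\dots\le t_N=t$, we abbreviate $g_{t_{j-1},t_j}$ to $g_j$. Below, $K\subset\C^+$ is compact and $R$ is an upper bound for $\omega_g(T)$. The letter $C$ denotes constants which may change from line to line but \emph{depend only on $K$ and $R$}.

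\subsection{The basic estimate}

\begin{lemma}\label{lem:key}
There is a compact set $L$ with $K\subset L\subset\C^+$, depending only on $K$ and $R$, with the following property. For every $\circ$-family or $\uplus$-family $g$ with $\omega_g(T)\le R$ and every partition of any $[s,t]\subset I$,
\begin{gather}
g_{j+1}\circ\dots\circ g_N(K)\subset L\qquad(0\le j<N),\label{eq:orbit}\\
\textstyle\sum_jm(g_j)\le C\,m(g_{s,t})\le CR,\label{eq:mass}\\
\|g_1\circ\dots\circ g_N-g_1\uplus\dots\uplus g_N\|_K\le C\,m(g_{s,t})\,\omega_g(t-s).\label{eq:key}
\end{gather}
\end{lemma}

\begin{proof}
Put $p_j=g_j-\id$. For $z\in K$, let $z_N=z$ and $z_{j-1}=g_j(z_j)$, so that
\begin{equation}\label{eq:tele}
z_j-z=\sum_{l>j}p_l(z_l).
\end{equation}
For each type of family we prove \eqref{eq:orbit}, \eqref{eq:mass} and
\begin{equation}\label{eq:near}
|z_j-z|\le C\,\omega_g(t-s).
\end{equation}

\smallskip\noindent
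\textit{The case of a $\circ$-family}.
Here $z_j=g_{t_j,t}(z)$, so \eqref{eq:near} follows from \eqref{eq:size}. Together with $\Im z_j\ge\Im z$, this gives \eqref{eq:orbit}. Now apply this to the point $z=i$. The imaginary part of \eqref{eq:tele} with $j=0$ reads $m(g_{s,t})=\sum_l\Im p_l(z_l)$, and \eqref{eq:harnack} gives \eqref{eq:mass}.

\smallskip\noindent
\textit{The case of a $\uplus$-family}.
Here $\sum_jm(g_j)=m(g_{s,t})$, which gives \eqref{eq:mass}. The points $w_j=i+a(g_{0,t_j})$ lie in the segment $i+[-R,R]$, and $w_j-w_{j-1}=a(g_j)$. By \eqref{eq:hyp} and \eqref{eq:size},
\[
d\big(g_j(w_j),w_{j-1}\big)\le|g_j(w_j)-w_{j-1}|=|p_j(w_j)+a(g_j)|\le C\,m(g_j).
\]
So \eqref{eq:SP}, applied to $g_{j+1},\dots,g_N$, yields $d(z_j,w_j)\le d(z,w_N)+CR$. Hence all $z_j$ lie in a fixed hyperbolic ball, which is \eqref{eq:orbit}. Using \eqref{eq:size} on $L$ in \eqref{eq:tele}, and the additivity of $a$ and $m$, we get
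\[
|z_j-z|\le|a(g_{t_j,t})|+C\,m(g_{t_j,t})\le C\,\omega_g(t-s).
\]

\smallskip\noindent
\textit{Conclusion}.
By \eqref{eq:tele}, the difference in \eqref{eq:key} at $z$ equals $\sum_j(p_j(z_j)-p_j(z))$. By \eqref{eq:lip} on $L$, its modulus is at most $C\sum_jm(g_j)|z_j-z|$. Now use \eqref{eq:mass} and \eqref{eq:near}.
\end{proof}

\begin{lemma}\label{lem:stable}
In the setting of Lemma~\ref{lem:key}, for either operation $\diamond\in\{\circ,\uplus\}$ and any $h_1,\dots,h_N\in\cQ$,
\[
d_K(h_1\diamond\dots\diamond h_N,\;g_1\diamond\dots\diamond g_N)\le C\sum_j\|h_j-g_j\|_L.
\]
\end{lemma}

\begin{proof}
For $\uplus$ this is immediate from \eqref{eq:hyp}. For $\circ$, apply \eqref{eq:SP} with $w_j=z_j\in L$, the points in the preceding proof. The $j$th term is $d(h_j(z_j),g_j(z_j))\le\|h_j-g_j\|_L/\Im z$.
\end{proof}

\subsection{Exchanging the two operations}

\begin{definition}
Two families $g$ and $h$ are \emph{tangent} if, for all $s\le t$ and all compact $K\subset\C^+$, the sum $\sum_j\|g_j-h_j\|_K$ tends to zero with the mesh of the partition of $[s,t]$.
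\end{definition}

\begin{theorem}\label{th:dual}
Let $\{\star,\diamond\}=\{\circ,\uplus\}$. Each $\star$-family $g$ is tangent to exactly one $\diamond$-family $\tilde g$, and
\[
\tilde g_{s,t}=\lim\,g_1\diamond\dots\diamond g_N
\]
as the mesh of the partition of $[s,t]$ tends to zero. The map $g\mapsto\tilde g$ is a homeomorphism from the $\star$-families onto the $\diamond$-families.
\end{theorem}

\begin{proof}
Let $\Pi=\{0=r_0<\dots<r_N=T\}$ have mesh $|\Pi|$. It induces on each $[s,t]$ the partition $t_j=\min\{\max\{r_j,s\},t\}$, and we put $g^\Pi_{s,t}=g_1\diamond\dots\diamond g_N$. For fixed $\Pi$ this depends continuously on $(g,s,t)$. Since $g_1\star\dots\star g_N=g_{s,t}$, the estimate \eqref{eq:key} says that
\begin{equation}\label{eq:local}
\|g^\Pi_{s,t}-g_{s,t}\|_K\le C\,m(g_{s,t})\,\omega_g(t-s).
\end{equation}

\smallskip\noindent
\textit{Convergence}.
If $\Pi'\supset\Pi$, then $g^{\Pi'}_{s,t}=h_1\diamond\dots\diamond h_N$ with $h_j=g^{\Pi'}_{t_{j-1},t_j}$. We use Lemma~\ref{lem:stable}, then \eqref{eq:local} on $[t_{j-1},t_j]$ with $L$ in place of $K$, and then \eqref{eq:mass}:
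\[
d_K(g^{\Pi'}_{s,t},g^\Pi_{s,t})\le C\sum_j\|h_j-g_j\|_L\le C\sum_jm(g_j)\,\omega_g(|\Pi|)\le C\,\omega_g(|\Pi|).
\]
Any two partitions have a common refinement. Hence $g^\Pi_{s,t}$ has a limit $\tilde g_{s,t}\in\cQ$ as $|\Pi|\to0$, and
\begin{equation}\label{eq:rate}
d_K(\tilde g_{s,t},g^\Pi_{s,t})\le C\,\omega_g(|\Pi|)\qquad\text{for all }s\le t.
\end{equation}
Clearly $\tilde g_{s,s}=\id$. Using partitions that contain $t$, we get $\tilde g_{s,t}\diamond\tilde g_{t,u}=\tilde g_{s,u}$.

\smallskip\noindent
\textit{Continuity}.
Let $g^n\to g$ be $\star$-families and let $(s_n,t_n)\to(s,t)$. Then $\omega_{g^n}(\delta)\to\omega_g(\delta)$ for every $\delta$; in particular, one bound $R$ serves for all $n$. For fixed $\Pi$ we have $(g^n)^\Pi_{s_n,t_n}\to g^\Pi_{s,t}$, so \eqref{eq:rate} gives
\[
\limsup_{n\to\infty}d_K(\tilde g^n_{s_n,t_n},\tilde g_{s,t})\le2C\,\omega_g(|\Pi|).
\]
Letting $|\Pi|\to0$, we obtain $\tilde g^n_{s_n,t_n}\to\tilde g_{s,t}$. The case $g^n=g$ shows that $\tilde g$ is continuous, hence a $\diamond$-family. The general case shows, by \eqref{eq:seq}, that $g\mapsto\tilde g$ is continuous.

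\smallskip\noindent
\textit{Tangency and uniqueness}.
In the limit, \eqref{eq:local} holds with $\tilde g$ in place of $g^\Pi$. Summing it over the intervals of a partition of mesh $\delta$ and using \eqref{eq:mass}, we find $\sum_j\|\tilde g_j-g_j\|_K\le C\omega_g(\delta)$. So $\tilde g$ is tangent to $g$. If $h$ is any $\diamond$-family tangent to $g$, then Lemma~\ref{lem:stable} gives
\[
d_K(h_{s,t},g^\Pi_{s,t})\le C\sum_j\|h_j-g_j\|_L\to0\qquad(|\Pi|\to0),
\]
whence $h=\tilde g$.

Finally, tangency is a symmetric relation. Therefore the two continuous maps obtained for $\star=\circ$ and $\star=\uplus$ are inverse to each other.
\end{proof}

\section{Main results}\label{sec:main}

\subsection{The integral equation and generator}

We continue with $I=[0,T]$. Define generators on $\Rh$, and their measures $\cH$ on $\Rh\times I$, as in Section~\ref{sec:defs} with $\Rh$ in place of $\R$.

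Formula \eqref{eq:b} is a bijection between generators on $\Rh$ and $\uplus$-families. Indeed, a generator gives a $\uplus$-family by the continuity of \eqref{eq:Nev}. Conversely, given a $\uplus$-family $b$, put $\gamma_t=a(b_{0,t})$ and $\eta_t=\sigma_{b_{0,t}}$. By additivity, $b_{s,t}$ has the data $\gamma_t-\gamma_s$ and $\eta_t-\eta_s\ge0$. Since $b_{0,t}(i)$ is continuous in $t$, so are $\gamma_t$ and $\eta_t(\Rh)$, and hence so is each $\eta_t(B)$.

\begin{proposition}\label{prop:LIE}
Let $f$ be a $\circ$-family and let $b$ be the $\uplus$-family with generator $((\gamma_t),\cH)$ on $\Rh$. Then $f$ and $b$ are tangent if and only if
\begin{equation}\label{eq:LIEhat}
f_{s,t}(z)=z+\gamma_s-\gamma_t+\int_{\Rh\times[s,t]}k(x,f_{r,t}(z))\,\cH(dx\,dr),\qquad s\le t,\ z\in\C^+.
\end{equation}
In that case $f$ takes values in $\cP$ if and only if $\cH(\{\infty\}\times I)=0$.
\end{proposition}

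\begin{proof}
Let $z\in K$, and let $L$ be given by Lemma~\ref{lem:key} for $f$, so that $f_{r,t}(z)\in L$.

\smallskip\noindent
\textit{``If'' part}.
Subtract \eqref{eq:b} from \eqref{eq:LIEhat}. By \eqref{eq:kernel} and \eqref{eq:size},
\[
|f_{s,t}(z)-b_{s,t}(z)|\le\int_{\Rh\times[s,t]}|k(x,f_{r,t}(z))-k(x,z)|\,\cH(dx\,dr)\le C\,\omega_f(t-s)\,\cH(\Rh\times(s,t]).
\]
Summation over a partition shows that $f$ and $b$ are tangent.

\smallskip\noindent
\textit{``Only if'' part}.
Take a partition of $[s,t]$ and put $z_j=f_{t_j,t}(z)$. The quantity $f_{s,t}(z)-z=\sum_j(f_j(z_j)-z_j)$ differs by at most $\sum_j\|f_j-b_j\|_L$ from
\[
\sum_j(b_j(z_j)-z_j)=\gamma_s-\gamma_t+\sum_j\int_{\Rh\times(t_{j-1},t_j]}k(x,f_{t_j,t}(z))\,\cH(dx\,dr).
\]
The function $(x,r)\mapsto k(x,f_{r,t}(z))$ is uniformly continuous on $\Rh\times[s,t]$. Letting the mesh tend to zero gives \eqref{eq:LIEhat}.

\smallskip\noindent
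\textit{The mass at infinity}.
For $g\in\cQ$ put $\beta(g)=\lim_{y\to+\infty}\Im g(iy)/y=1+\sigma_g(\{\infty\})$. For fixed $(x,r)$, the map $z\mapsto k(x,f_{r,t}(z))$ is a Pick function. By \eqref{eq:axis}, $\Im k(x,f_{r,t}(iy))/y$ is therefore non-increasing in $y$, and at $y=1$ it is bounded in $(x,r)$. Its limit is $\beta(f_{r,t})$ if $x=\infty$. Its limit is $0$ if $x\in\R$, because $k(x,w)\to-x$ as $w\to\infty$. Dominated convergence in \eqref{eq:LIEhat} now gives
\[
\beta(f_{s,t})=1+\int_{\{\infty\}\times[s,t]}\beta(f_{r,t})\,\cH(dx\,dr).
\]
Since $\beta\ge1$, we have $\beta(f_{s,t})=1$ for all $s\le t$ exactly when $\cH(\{\infty\}\times I)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main1}]
Let $I$ be compact. By Theorem~\ref{th:dual} and Proposition~\ref{prop:LIE}, equation \eqref{eq:LIEhat} defines a bijection between $\circ$-families and generators on $\Rh$. This bijection is given by \eqref{eq:products}, and it matches $\cP$-REFs with generators on $\R$. If $I=[0,T_0)$, apply this on each $[0,T]\subset I$. By uniqueness, the objects obtained for different $T$ are restrictions of one another.
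\end{proof}

\subsection{Decreasing Loewner chains}

From now on $I$ is arbitrary. The passage between chains and REFs rests on one consequence of Hurwitz's theorem.

\begin{lemma}\label{lem:Hurwitz}
Let $g_n,h_n,g,h$ be holomorphic self-maps of $\C^+$, with $g_n$ and $g$ univalent. If $g_n\to g$ and $g_n\circ h_n\to g\circ h$, then $h_n\to h$.
\end{lemma}

\begin{proof}
Let $z_n\to z$ in $\C^+$. The functions $g_n-g_n(h_n(z_n))$ converge to $g-g(h(z))$, which is non-constant and vanishes at $h(z)$. By Hurwitz's theorem, each neighborhood of $h(z)$ contains a zero of the $n$th function for all large $n$. Its only zero is $h_n(z_n)$. So $h_n(z_n)\to h(z)$, and \eqref{eq:seq} applies.
\end{proof}

\begin{proposition}\label{prop:DLC}
The map $(f_{s,t})\mapsto(f_{0,t})$ is a bijection from $\cP$-REFs onto $\cP$-DLCs. Conditions \eqref{c5} and \eqref{c6} of Theorem~\ref{th:main2} are equivalent.
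\end{proposition}

\begin{proof}
Let $(f_{s,t})$ be a $\cP$-REF. The ranges of $f_{0,t}=f_{0,s}\circ f_{s,t}$ are non-increasing, so only univalence needs proof. We use the subdivision idea of Pommerenke~\cite{Pom65}. Given $z\ne w$, take $L$ from Lemma~\ref{lem:key} for $K=\{z,w\}$. Choose a partition of $[0,t]$ so fine that $C_L\,m(f_j)<1$ for all $j$. By \eqref{eq:lip} each $f_j$ is injective on $L$, so \eqref{eq:orbit} gives $f_{0,t}(z)\ne f_{0,t}(w)$.

Conversely, let $(f_t)$ be a $\cP$-DLC. The only possible REF is $f_{s,t}=f_s^{-1}\circ f_t$. It satisfies the composition rule, and it is continuous by Lemma~\ref{lem:Hurwitz}. To see that it lies in $\cP$, write $g^{[y]}(z)=g(yz)/y$. For $g\in\cP$ we have $g^{[y]}\in\cQ$ and $g^{[y]}(i)\to i$ as $y\to+\infty$, so $g^{[y]}\to\id$ by \eqref{eq:size}. Lemma~\ref{lem:Hurwitz}, applied to $f_s^{[y]}\circ f_{s,t}^{[y]}=f_t^{[y]}$, gives $f^{[y]}_{s,t}(i)\to i$. This means $f_{s,t}\in\cP$.

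Clearly \eqref{c6} implies \eqref{c5}. Assume \eqref{c5} and let $(s_n,t_n)\to(s,t)$. Lemma~\ref{lem:Hurwitz}, applied to $f^n_{s_n}\circ f^n_{s_n,t_n}=f^n_{t_n}$, gives $f^n_{s_n,t_n}\to f_{s,t}$. By \eqref{eq:seq} this is \eqref{c6}.
\end{proof}

\subsection{Convergence of REFs and generators}

\begin{proof}[Proof of Theorem~\ref{th:main2}]
By \eqref{eq:seq}, each of \eqref{c1}--\eqref{c7} can be tested along convergent sequences of time parameters. Thus (A) gives $\eqref{c3}\Leftrightarrow\eqref{c5}$ and $\eqref{c4}\Leftrightarrow\eqref{c6}$, and (B) gives $\eqref{c1}\Leftrightarrow\eqref{c7}$. Proposition~\ref{prop:DLC} gives $\eqref{c5}\Leftrightarrow\eqref{c6}$.

By subtraction in one direction, and by taking $s_n=0$ in the other, \eqref{c7} is equivalent to
\begin{equation}\label{eq:incr}
\gamma^n_{t_n}-\gamma^n_{s_n}\to\gamma_t-\gamma_s\quad\text{and}\quad
\eta^n_{t_n}-\eta^n_{s_n}\to\eta_t-\eta_s\text{ weakly}
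\end{equation}
whenever $(s_n,t_n)\to(s,t)$ in $I^2_\le$. By (B), this is equivalent to \eqref{c2}.

When all the measures, including the limit, are carried by $\R$, weak convergence on $\R$ is the same as weak convergence on $\Rh$: both amount to vague convergence together with convergence of total masses. Since \eqref{eq:Nev} is a homeomorphism, \eqref{eq:incr} therefore says that the $\uplus$-families \eqref{eq:b} converge, $b^n\to b$, on each $[0,T]\subset I$. By Theorem~\ref{th:dual} and Proposition~\ref{prop:LIE}, this is equivalent to \eqref{c6}.

It remains to derive \eqref{c7} from \eqref{c8}, which we do as in \cite{HHM}. For bounded continuous $\phi\ge0$, the functions $t\mapsto\int\phi\,d\eta^n_t$ are non-decreasing and converge pointwise to a continuous function. Such convergence is locally uniform, by P\'olya's theorem~\cite{Pol20}. A general real $\phi$ is the difference of its positive and negative parts.
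\end{proof}

\subsection{The case of finite second moment}

We finish by recovering \cite[Theorem~1.10]{HHM}. By \cite[Proposition~2.2]{Maa92} and a translation, a probability measure $\mu$ has finite second moment if and only if the measure $\rho=(1+x^2)\sigma_{F_\mu}$ is finite. In that case
\[
F_\mu(z)=z-\mathrm{M}+\int_\R\frac{\rho(dx)}{x-z},
\]
where $\mathrm{M}$ is the mean of $\mu$, and $\rho(\R)$ is its variance.

\begin{corollary}
Suppose that every $\fm_{0,t}$ in a $\rhd$-CH has finite second moment, and let $\mathrm{M}_t$ and $\rho_t$ be the data of $\fm_{0,t}$ as above. Then
\[
\rho_t(\R)=\int_\R(1+x^2)\,\eta_t(dx),\qquad \mathrm{M}_t=\gamma_t+\int_\R x\,\eta_t(dx).
\]
Moreover, $t\mapsto\mathrm{M}_t$ is continuous and $t\mapsto\rho_t$ is weakly continuous.
\end{corollary}

\begin{proof}
By \eqref{eq:axis}, $y\Im p(iy)$ is non-decreasing in $y$ for every Pick function $p$. For $p=f_t-\id$ its limit is $\rho_t(\R)$. For $p=k(x,f_{r,t}(\cdot))$ with $x\in\R$, its limit is $1+x^2$, by \eqref{eq:kernel} and $f_{r,t}\in\cP$. Monotone convergence in \eqref{eq:LIE} gives the first formula.

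Next, $k(x,w)=-x+(1+x^2)/(x-w)$ and $|x-f_{r,t}(iy)|\ge y$. Computing the limit of $f_t(iy)-iy$ from \eqref{eq:LIE} therefore gives the second formula.

Both right-hand sides are continuous in $t$, because $\cH(\R\times\{t\})=0$. Finally, $\rho_t=(1+x^2)\sigma_{f_t}$ is vaguely continuous in $t$ and has continuous total mass, so it is weakly continuous.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AW14} M.\ Anshelevich and J.\ D.\ Williams, Limit theorems for monotonic convolution and the Chernoff product formula, Int.\ Math.\ Res.\ Not.\ (2014), no.~11, 2990--3021.

\bibitem{Bau04} R.\ O.\ Bauer, L\"owner's equation from a noncommutative probability perspective, J.\ Theoret.\ Probab.\ \textbf{17} (2004), 435--456.

\bibitem{Bel05} S.\ T.\ Belinschi, Complex analysis methods in noncommutative probability, PhD thesis, Indiana University, 2005. arXiv:math/0602343.

\bibitem{BV93} H.\ Bercovici and D.\ Voiculescu, Free convolution of measures with unbounded support, Indiana Univ.\ Math.\ J.\ \textbf{42} (1993), 733--773.

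\bibitem{BCDM12} F.\ Bracci, M.\ D.\ Contreras and S.\ D{\'\i}az-Madrigal, Evolution families and the Loewner equation I: the unit disc, J.\ Reine Angew.\ Math.\ \textbf{672} (2012), 1--37.

\bibitem{BL19} A.\ Brault and A.\ Lejay, The non-linear sewing lemma I: weak formulation, Electron.\ J.\ Probab.\ \textbf{24} (2019). arXiv:1810.11987.

\bibitem{CDMG14} M.\ D.\ Contreras, S.\ D{\'\i}az-Madrigal and P.\ Gumenyuk, Local duality in Loewner equations, J.\ Nonlinear Convex Anal.\ \textbf{15} (2014), 269--297.

\bibitem{FLP06} D.\ Feyel and A.\ de La Pradelle, Curvilinear integrals along enriched paths, Electron.\ J.\ Probab.\ \textbf{11} (2006), 860--892.

\bibitem{FHS20} U.\ Franz, T.\ Hasebe and S.\ Schlei{\ss}inger, Monotone increment processes, classical Markov processes, and Loewner chains, Dissertationes Math.\ \textbf{552} (2020), 1--119.

\bibitem{GJ90} R.\ D.\ Gill and S.\ Johansen, A survey of product-integration with a view toward application in survival analysis, Ann.\ Statist.\ \textbf{18} (1990), 1501--1555.

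\bibitem{GK54} B.\ V.\ Gnedenko and A.\ N.\ Kolmogorov, \textit{Limit Distributions for Sums of Independent Random Variables}, Addison-Wesley, Cambridge, MA, 1954.

\bibitem{Gub04} M.\ Gubinelli, Controlling rough paths, J.\ Funct.\ Anal.\ \textbf{216} (2004), 86--140.

\bibitem{GHP25} P.\ Gumenyuk, T.\ Hasebe and J.-L.\ P\'erez, Loewner theory for Bernstein functions I: evolution families and differential equations, Constr.\ Approx.\ \textbf{61} (2025), 379--412.

\bibitem{HH22} T.\ Hasebe and I.\ Hotta, Additive processes on the unit circle and Loewner chains, Int.\ Math.\ Res.\ Not.\ (2022), no.~22, 17797--17848.

\bibitem{HHM} T.\ Hasebe, I.\ Hotta and T.\ Murayama, Additive processes on the real line and Loewner chains, arXiv:2412.18742. Theorem numbers refer to the revised version, which has no moment assumption.

\bibitem{Maa92} H.\ Maassen, Addition of freely independent random variables, J.\ Funct.\ Anal.\ \textbf{106} (1992), 409--438.

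\bibitem{Mur00} N.\ Muraki, Monotonic convolution and monotonic L\'evy--Hin\v{c}in formula, preprint (2000).

\bibitem{Pol20} G.\ P\'olya, \"Uber den zentralen Grenzwertsatz der Wahrscheinlichkeitsrechnung und das Momentenproblem, Math.\ Z.\ \textbf{8} (1920), 171--181.

\bibitem{Pom65} Ch.\ Pommerenke, \"Uber die Subordination analytischer Funktionen, J.\ Reine Angew.\ Math.\ \textbf{218} (1965), 159--173.

\bibitem{RR94} M.\ Rosenblum and J.\ Rovnyak, \textit{Topics in Hardy Classes and Univalent Functions}, Birkh\"auser, Basel, 1994.

\bibitem{Sch17} S.\ Schlei{\ss}inger, The chordal Loewner equation and monotone probability theory, Infin.\ Dimens.\ Anal.\ Quantum Probab.\ Relat.\ Top.\ \textbf{20} (2017), 1750016.

\bibitem{SH26} C.-X.\ Soong and T.\ Hasebe, Khintchine's limit theorem for monotone convolutions, preprint (2026). arXiv:2611.11968.

\bibitem{SW97} R.\ Speicher and R.\ Woroudi, Boolean convolution, in: \textit{Free Probability Theory}, Fields Inst.\ Commun.\ \textbf{12}, Amer.\ Math.\ Soc., 1997, pp.~267--280.

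\end{thebibliography}

\end{document}
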